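\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\bf The nearest point map and the reverse Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We give a short real-variable proof of the reverse
Santal\'o inequality for arbitrary convex bodies. Its ingredients are
Brouwer's fixed point theorem, Jensen's inequality and a change of
variables. The same argument yields $M$-ellipsoids and the reverse
Brunn--Minkowski inequality.
\end{abstract}

\section{Introduction}

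Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ are the
standard inner product and norm of $\R^n$, $B_2^n$ is the unit ball, and
$|A|$ is the volume of a set $A$. Convex bodies are compact and have
interior points. If the origin is an interior point of a convex body
$K$, the polar body and the volume product of $K$ are
\begin{equation}
K^\circ=\{y:\langle x,y\rangle\ls 1\ \hbox{for all}\ x\in K\},
\qquad s(K)=|K|\,|K^\circ|.
\end{equation}
Invertible linear maps leave $s(K)$ unchanged. We call $K$ centered if
its barycenter is $0$.

The Blaschke--Santal\'o inequality says that $s(K)\ls s(B_2^n)$ for
centered $K$ (see \cite{MeP}). The reverse Santal\'o inequality of
Bourgain and Milman \cite{BM} says that
\begin{equation}\label{eq:BM}
s(K)^{1/n}\gr c/n
\end{equation}
whenever $0\in{\rm int}(K)$, where $c>0$ is an absolute constant. Since
$s(B_2^n)^{1/n}$ is of order $1/n$, the two bounds match. Our aim is to
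prove \eqref{eq:BM} with as few tools as possible.

Several proofs are known. The first ones \cite{BM,Mil88,Pis} rest on the
local theory of normed spaces. Kuperberg \cite{Kup} used linking
integrals, and Nazarov \cite{Naz} used H\"ormander's
$\bar\partial$-estimate. Giannopoulos, Paouris and Vritsiou \cite{GPV}
gave a convex geometric proof, which combines covering estimates in the
isotropic position with Klartag's convex perturbations \cite{Kl}. The
shortest earlier proof that we know is Berndtsson's version \cite{Ber} of
Kuperberg's argument. It treats even convex functions, and proceeds by
pulling back a complex differential form, deforming a non-compact contour
by Stokes' theorem, and removing the regularity assumptions in several
steps. In 2026, Paouris and Pathak \cite{PP} obtained \eqref{eq:BM} from
optimal entropy estimates, which they proved by stochastic localization.
Two preprints of OpenAI \cite{OAs,OAg} then presented proofs of Mahler's
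conjectures, which give the exact minimum of $s(K)$. The symmetric case
uses a conformal map and a mass estimate for holomorphic maps. The general
case uses Gaussian projections onto cones and a long matrix analysis.

\medskip

The proof below uses no complex analysis, differential forms or covering
numbers, and not even the Brunn--Minkowski inequality. It applies directly
to non-symmetric bodies. Let $G$ be a standard Gaussian vector in $\R^n$.
We say that a Lipschitz map $F:\R^n\to\R^n$ is \emph{balanced} if its
derivative $DF(z)$ is an orthogonal projection for almost every $z$, and
\begin{equation}
\E\,DF(G)=\tfrac12 I.
\end{equation}
Note that $z\mapsto z-F(z)$ is then balanced too. Let $\Pi_K(z)$ be the
point of $K$ nearest to $z$. The first step is a choice of position.

\begin{theorem}\label{th:position}
Every convex polytope in $\R^n$ with $0$ in its interior has an
invertible linear image $K$ for which $\Pi_K$ is balanced.
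\end{theorem}

The second step shows that a balanced map cannot take its values in a
small convex set.

\begin{theorem}\label{th:volume}
Let $F:\R^n\to\R^n$ be balanced, and let $V:\R^n\to[0,\infty)$ be convex
and Lipschitz. Then
\begin{equation}
\int_{\R^n}e^{-V(x)}\,dx\gr \kappa^n e^{-\E\,V(F(G))},
\qquad\hbox{where}\quad \kappa=\frac{\sqrt{2\pi e}}{8}.
\end{equation}
\end{theorem}

The point $\Pi_K(z)$ lies in $K$, and $z-\Pi_K(z)$ lies in
$\frac14\|z\|_2^2K^\circ$. Applying Theorem \ref{th:volume} to these two
maps gives \eqref{eq:BM}, with an explicit constant.

\begin{theorem}\label{th:main}
Every convex body $K$ in $\R^n$ with $0$ in its interior satisfies
\begin{equation}
s(K)\gr\frac{(\pi/8)^n}{n!},\qquad\hbox{and hence}\qquad
s(K)^{1/n}\gr\frac{\pi}{8n}.
\end{equation}
\end{theorem}

The constant is weaker than those in \cite{Kup,Ber,OAs,OAg}; the gain is
in the proof.

\medskip

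The closest earlier work is \cite{OAg}, although we use none of its
results. That paper splits a Gaussian vector by Moreau's decomposition
\cite{Mor}, selects coordinates by a fixed point argument, and bounds
volumes by applying Jensen's inequality to the Jacobians of smoothed
projections. We follow the same outline, with a single projection onto the
body in place of a family of biased projections onto a cone. The new
ingredient is the estimate of the Jacobian, which is the hard part of
\cite{OAg}. Here it comes from the recursion \eqref{eq:T}: averaging a
monotone map with an independent copy of a balanced map halves its mean
logarithmic Jacobian, up to an error $O(n)$. The device of rotating two
independent Gaussian vectors and using the concavity of $\log\det$ comes
from Rioul's proof of the entropy power inequality \cite{Rio}. A
self-improving inequality with exponent $1/2$, for a different quantity,
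also ends the proof in \cite{GPV}.

Section 2 contains the elementary facts that we need, and Section 3 proves
the three theorems. In Section 4 we deduce the other two results treated
in \cite{GPV}: the existence of $M$-ellipsoids and the reverse
Brunn--Minkowski inequality, both due to Milman \cite{Mil86} (see
\cite{MiP} for non-symmetric bodies). The Blaschke--Santal\'o inequality
is used only in that last section.

\section{Tools from convexity and linear algebra}

\noindent{\bf 2.1. Notation and standard facts}. For a convex body $K$
with $0$ in its interior, put $h_K(y)=\max_{x\in K}\langle x,y\rangle$ and
$p_K(x)=\min\{t\gr0:x\in tK\}$. These functions are non-negative, convex
and Lipschitz, $h_K=p_{K^\circ}$, and
\begin{equation}\label{eq:gauge}
\int_{\R^n}e^{-\lambda p_K(x)}\,dx=\lambda^{-n}\,n!\,|K|\qquad(\lambda>0).
\end{equation}
For symmetric matrices, $A\preceq B$ means that $B-A$ is positive
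semi-definite. On positive definite matrices, the function
$\log\det A=\tr\log A$ is concave. For a Lipschitz map $F:\R^n\to\R^n$,
Gaussian integration by parts reads
\begin{equation}\label{eq:parts}
\E\,DF(G)=\E\,F(G)G^{\mathsf T}.
\end{equation}

We use Brouwer's theorem in the following form. \emph{If $\Phi$ is a
continuous map of a finite-dimensional Euclidean space into itself, and
$\langle\Phi(S),S\rangle>0$ on a sphere $\|S\|=\rho$, then $\Phi$ has a
zero.} Indeed, otherwise $S\mapsto-\rho\,\Phi(S)/\|\Phi(S)\|$ would have a
fixed point, which lies on that sphere and violates the hypothesis.

\medskip

\noindent{\bf 2.2. The nearest point map}. Let $K$ be a convex body
containing $0$, and put $R_K(z)=z-\Pi_K(z)$. The map $\Pi_K$ is
$1$-Lipschitz, and $\langle x-\Pi_K(z),R_K(z)\rangle\ls0$ for all $x\in K$
(see \cite[\S1.2]{Sch}). Together with
$4\langle a,b\rangle\ls\|a+b\|_2^2$, this gives
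\begin{equation}\label{eq:moreau}
0\ls h_K(R_K(z))=\langle\Pi_K(z),R_K(z)\rangle\ls\tfrac14\|z\|_2^2.
\end{equation}
In particular, $\Pi_K(z)$ and $R_K(z)$ both have norm at most $\|z\|_2$.

Suppose that $K$ is a polytope, and let $E$ be one of its faces, possibly
$K$ itself. The points that $\Pi_K$ sends to the relative interior of $E$
form a convex set, namely the sum of that relative interior and the normal
cone at $E$. On this set, $\Pi_K$ is the orthogonal projection onto the
affine hull of $E$. These finitely many sets cover $\R^n$, and their
boundaries have measure zero. Hence $D\Pi_K(z)$ is an orthogonal
projection for almost every $z$.

\medskip

\noindent{\bf 2.3. A determinant inequality}. The next lemma is a simple
relative of the determinant inequality in the transport proof of the
Brascamp--Lieb inequality \cite{Bar}. Its useful feature is that the
right-hand side is affine in $P$.

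\begin{lemma}\label{lem:det}
If $A$ is positive definite and $P$ is an orthogonal projection, then
\begin{equation}
\log\det(A+P)\gr\tr\big((I-P)\log A\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_n$ such that $u_1,\dots,u_k$ span
$\ker P$ and diagonalize the quadratic form of $A$ on $\ker P$. In this
basis $P={\rm diag}(0,\dots,0,1,\dots,1)$. By multilinearity, $\det(A+P)$
is the sum of the principal minors of $A$ whose index sets contain
$\{1,\dots,k\}$, the empty minor being $1$. All these minors are positive.
Keeping only the one with index set $\{1,\dots,k\}$, we get
\[
\log\det(A+P)\gr\sum_{i\ls k}\log\langle Au_i,u_i\rangle
\gr\sum_{i\ls k}\langle(\log A)u_i,u_i\rangle=\tr\big((I-P)\log A\big).
\]
The second inequality is the concavity of the logarithm, applied in an
eigenbasis of $A$.
\end{proof}

\section{Proof of the reverse Santal\'o inequality}

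We find the position, prove the volume estimate for balanced maps, and
then apply it to $K$ and to $K^\circ$.

\medskip

\noindent{\bf 3.1. Choice of the position}. The average of $D\Pi_K$ is
close to $0$ in directions where $K$ is very thin, and close to $I$ in
directions where $K$ is very long. Brouwer's theorem gives a position in
between.

\begin{proof}[Proof of Theorem \ref{th:position}]
Let $K$ be a polytope with $r^{-1}B_2^n\subseteq K\subseteq rB_2^n$. For a
symmetric matrix $S$, write $\Pi_S$ and $R_S$ for the two maps associated
with $e^SK$, and define the symmetric matrix $M(S)=\E\,D\Pi_S(G)$. By
\S2.2, it suffices to solve $M(S)=\frac12I$. By \eqref{eq:parts},
\begin{equation}\label{eq:M}
M(S)=\E\,\Pi_S(G)G^{\mathsf T},\qquad I-M(S)=\E\,R_S(G)G^{\mathsf T}.
\end{equation}
If $S_j\to S$, every limit point of the bounded sequence $\Pi_{S_j}(z)$ is
a point of $e^SK$ nearest to $z$, so $\Pi_{S_j}(z)\to\Pi_S(z)$. Thus $M$
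is continuous, by \eqref{eq:M} and dominated convergence.

Let $v$ be a unit eigenvector of $S$ with eigenvalue $t$, and put
$m=\langle M(S)v,v\rangle$. Since $\Pi_S(z)\in e^SK$ and
$\pm r^{-1}e^tv\in e^SK$, we have, using \eqref{eq:moreau},
\[
|\langle\Pi_S(z),v\rangle|\ls re^t,\qquad
|\langle R_S(z),v\rangle|\ls re^{-t}h_{e^SK}(R_S(z))
\ls re^{-t}\|z\|_2^2.
\]
So \eqref{eq:M} gives $m\ls Ce^t$ and $1-m\ls Ce^{-t}$, with $C$ depending
only on $n$ and $r$. Using the first bound if $t\ls0$ and the second if
$t\gr0$, we obtain
\[
t\big(m-\tfrac12\big)\gr\tfrac12|t|-C|t|e^{-|t|}\gr\tfrac12|t|-C.
\]
Summing over an orthonormal eigenbasis of $S$ yields
\[
\tr\Big(S\big(M(S)-\tfrac12I\big)\Big)\gr\tfrac12\|S\|_{\rm HS}-Cn,
\]
where $\|S\|_{\rm HS}^2=\tr S^2$. This is positive on a large sphere in
the space of symmetric matrices, so $M(S)-\frac12I$ has a zero.
\end{proof}

\noindent{\bf 3.2. An averaging argument}. The Jacobian of $F$ itself
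vanishes wherever $DF\ne I$. We therefore change variables by averages of
$F$.

\begin{proof}[Proof of Theorem \ref{th:volume}]
Let $G'$ be an independent copy of $G$. Define $T_0(z)=z$ and
\begin{equation}\label{eq:T}
T_{k+1}(z)=\frac12\,\E\left[T_k\Big(\frac{z+G'}{\sqrt2}\Big)
+F\Big(\frac{z-G'}{\sqrt2}\Big)\right].
\end{equation}
Gaussian convolutions of Lipschitz maps are smooth and Lipschitz. So every
$T_k$ is smooth and Lipschitz, and
\begin{equation}\label{eq:DT}
DT_{k+1}(z)=\frac1{\sqrt8}\,\E\left[DT_k\Big(\frac{z+G'}{\sqrt2}\Big)
+DF\Big(\frac{z-G'}{\sqrt2}\Big)\right].
\end{equation}
By induction, $DT_k(z)$ is symmetric and
$8^{-k/2}I\preceq DT_k(z)\preceq I$. In particular, the numbers
\[
J_k=\E\log\det DT_k(G),\qquad V_k=\E\,V(T_k(G))
\]
are finite. Also $T_k$ is injective, because
$\langle T_k(z)-T_k(w),z-w\rangle>0$ for $z\ne w$. Substituting
$x=T_k(z)$ and applying Jensen's inequality, we get
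\begin{align}\label{eq:change}
\int_{\R^n}e^{-V(x)}\,dx
&\gr\int_{\R^n}e^{-V(T_k(z))}\det DT_k(z)\,dz\\ \nonumber
&=(2\pi)^{n/2}\,\E\exp\Big(\tfrac12\|G\|_2^2+\log\det DT_k(G)-V(T_k(G))\Big)\\
\nonumber &\gr(2\pi e)^{n/2}\,e^{J_k-V_k}.
\end{align}

To estimate $J_k$ and $V_k$, note that $G_\pm=(G\pm G')/\sqrt2$ are
independent standard Gaussian vectors. By \eqref{eq:T} and the convexity
of $V$,
\begin{equation}\label{eq:V}
V_{k+1}\ls\tfrac12V_k+\tfrac12\,\E\,V(F(G)).
\end{equation}
The random matrices $A=DT_k(G_+)$ and $P=DF(G_-)$ are independent, and
$\E P=\frac12I$. By \eqref{eq:DT}, the concavity of $\log\det$ and Lemma
\ref{lem:det},
\begin{equation}\label{eq:J}
J_{k+1}+\tfrac n2\log8\gr\E\log\det(A+P)
\gr\E\tr\big((I-P)\log A\big)=\tfrac12J_k.
\end{equation}
It follows from \eqref{eq:V} that $\limsup V_k\ls\E\,V(F(G))$, and from
\eqref{eq:J} that $\liminf J_k\gr-n\log8$. Now let $k\to\infty$ in
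\eqref{eq:change}.
\end{proof}

\noindent{\bf 3.3. The volume product}. It remains to choose $V$.

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $K$ be a polytope. By Theorem \ref{th:position} and linear
invariance, we may assume that $\Pi_K$ is balanced, and then so is $R_K$.
Apply Theorem \ref{th:volume} with $F=\Pi_K$ and
$V=\lambda\,{\rm dist}(\cdot,K)$. Here $V\circ F=0$, and letting
$\lambda\to\infty$ gives
\[
|K|\gr\kappa^n.
\]
Apply it again with $F=R_K$ and $V=4h_K$. By \eqref{eq:moreau} we have
$\E\,V(F(G))\ls n$, so \eqref{eq:gauge} gives
\[
4^{-n}\,n!\,|K^\circ|\gr\kappa^ne^{-n}.
\]
Multiplying, $n!\,s(K)\gr(4\kappa^2/e)^n=(\pi/8)^n$.

For a general $K$ and $\varepsilon>0$, choose a polytope $K'$ with
$K'\subseteq K\subseteq(1+\varepsilon)K'$. Then
$s(K)\gr(1+\varepsilon)^{-n}s(K')$, and we let $\varepsilon\to0$. The
second assertion follows from $n!\ls n^n$.
\end{proof}

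\section{$M$-ellipsoids and the reverse Brunn--Minkowski inequality}

The proof of Theorem \ref{th:main} is complete. We now show that the
position found in \S3.1 is, after scaling, an $M$-position. Write $N(A,C)$
for the smallest number of translates of $C$ needed to cover $A$.

\medskip

\noindent{\bf 4.1. Existence of $M$-ellipsoids}. Since $\Pi_K$ and $R_K$
do not increase the norm, the volume produced by Theorem \ref{th:volume}
can be found inside a ball.

\begin{proposition}\label{prop:cap}
Let $c_0=1/(16e^2)$. Every convex body $K$ in $\R^n$ with $0$ in its
interior has a linear image $\tilde K$ such that
\begin{equation}\label{eq:cap}
\min\big\{|\tilde K\cap B_2^n|,\ |\tilde K^\circ\cap B_2^n|\big\}
\gr c_0^n\,|B_2^n|.
\end{equation}
\end{proposition}

\begin{proof}
There is a polytope $K'$ with $K'\subseteq K\subseteq2K'$, so it suffices
to prove the statement for polytopes, with $2c_0$ in place of $c_0$. By
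Theorem \ref{th:position} we may assume that $\Pi_K$ is balanced. Put
$B=\sqrt nB_2^n$. Then $|B|\ls e^{n/2}\int e^{-\|x\|_2^2/2}dx=(8\kappa)^n$.

Let $(L,F)$ be either $(K,\Pi_K)$ or $(nK^\circ,R_K)$. By \S2.2, in both
cases $\E\,p_L(F(G))\ls1$ and $\E\,p_B(F(G))\ls1$. The function
$V=np_{L\cap B}\ls n(p_L+p_B)$ therefore satisfies $\E\,V(F(G))\ls2n$. By
\eqref{eq:gauge} and Theorem \ref{th:volume},
\[
|L\cap B|\gr\frac{n!}{n^n}\,|L\cap B|\gr\kappa^ne^{-2n}\gr(2c_0)^n|B|.
\]
Take $\tilde K=K/\sqrt n$, whose polar is $(nK^\circ)/\sqrt n$.
\end{proof}

A standard packing argument turns \eqref{eq:cap} into covering estimates.

\begin{lemma}\label{lem:cover}
If $A$ and $C$ are convex bodies with $|A\cap C|>0$, then
$N(A,C)\ls6^n|A|/|A\cap C|$.
\end{lemma}

\begin{proof}
Put $L=A\cap C$. The function $x\mapsto|L\cap(x-L)|$ vanishes outside $2L$
and has integral $|L|^2$. So for some $x$, the body $L_0=L\cap(x-L)$ has
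volume at least $2^{-n}|L|$. It is symmetric about $x/2$, and after
translating $A$ and $C$ by the same vector we may assume that $L_0=-L_0$.
Choose a maximal family $x_1,\dots,x_N\in A$ for which the sets
$x_i+\frac12L_0$ have disjoint interiors. These sets lie in $\frac32A$,
whence $N\ls3^n|A|/|L_0|$. By maximality, the sets
$x_i+L_0\subseteq x_i+C$ cover $A$.
\end{proof}

\begin{theorem}\label{th:M}
Let $\beta=\log(6/c_0^2)$. For every centered convex body $K$ in $\R^n$
there is an origin-symmetric ellipsoid $\cE_K$ with $|\cE_K|=|K|$ and
\begin{equation}\label{eq:Mpos}
\max\big\{N(K,\cE_K),\,N(\cE_K,K),\,N(K^\circ,\cE_K^\circ),\,
N(\cE_K^\circ,K^\circ)\big\}\ls e^{\beta n}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\tilde K$ as in Proposition \ref{prop:cap}. By \eqref{eq:cap} and
the Blaschke--Santal\'o inequality,
\[
c_0^n|B_2^n|\ls|\tilde K|\ls|B_2^n|^2/|\tilde K^\circ|\ls c_0^{-n}|B_2^n|.
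\]
Dilating $\tilde K$ by a factor in $[c_0,1/c_0]$, we obtain a linear image
$u(K)$ of volume $|B_2^n|$ which satisfies \eqref{eq:cap} with $c_0^2$ in
place of $c_0$. Its polar has volume at most $|B_2^n|$, again by the
Blaschke--Santal\'o inequality. Lemma \ref{lem:cover} now gives
\eqref{eq:Mpos} for the pair $u(K),B_2^n$. Set $\cE_K=u^{-1}(B_2^n)$.
\end{proof}

\noindent{\bf 4.2. Reverse Brunn--Minkowski inequality}. Say that a
centered body $K$ is in $M$-position if \eqref{eq:Mpos} holds with $\cE_K$
the Euclidean ball of volume $|K|$ centered at $0$. By Theorem \ref{th:M},
a volume-preserving linear map brings any centered body to this position.

\begin{theorem}
Let $K$ and $\cE_K$ be as in Theorem {\rm\ref{th:M}}. For every convex
body $T$,
\begin{equation}\label{eq:sum}
e^{-\beta}|\cE_K+T|^{1/n}\ls|K+T|^{1/n}\ls e^{\beta}|\cE_K+T|^{1/n},
\end{equation}
and the same holds for $K^\circ$ and $\cE_K^\circ$. If $K_1,K_2$ are in
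$M$-position and each $L_i$ is either $K_i$ or $K_i^\circ$, then for all
$t_1,t_2>0$,
\begin{equation}
|t_1L_1+t_2L_2|^{1/n}\ls e^{3\beta}\big(t_1|L_1|^{1/n}+t_2|L_2|^{1/n}\big).
\end{equation}
\end{theorem}

\begin{proof}
For any convex bodies we have $|A+T|\ls N(A,C)\,|C+T|$. With
\eqref{eq:Mpos}, this gives \eqref{eq:sum} and its polar version. Let
$B_i$ be the ball $\cE_{K_i}$ or $\cE_{K_i}^\circ$, according to the
choice of $L_i$. Using the same inequality twice,
\[
|t_1L_1+t_2L_2|^{1/n}\ls e^{2\beta}|t_1B_1+t_2B_2|^{1/n}
=e^{2\beta}\big(t_1|B_1|^{1/n}+t_2|B_2|^{1/n}\big).
\]
Finally, $|B_i|\ls N(B_i,L_i)\,|L_i|\ls e^{\beta n}|L_i|$.
\end{proof}

\end{document}
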